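# Short proofs of Lin's forcing theorems for the Strong Arnold Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that if $Z_{\rm SAP}(G)=0$, then every matrix with graph $G$ has the Strong Arnold Property. He also proved that $M(G)-Z_{\rm vc}(G)\le \xi(G)$ for every graph. We prove each theorem in a few lines from the definitions, and we show that the restriction on moves in the definition of $Z_{\rm vc}$ is unnecessary. We then replace his computer verification of $\xi(G)=\lfloor Z\rfloor(G)$ for graphs on at most seven vertices by a proof that can be checked by hand.

## 1. Statements and previous work

Let $G$ be a finite simple graph, and let $N(i)$ be the set of neighbours of $i$. Let $\mathcal S(G)$ be the set of real symmetric matrices $A=(a_{ij})$ whose off-diagonal entries are nonzero exactly on the edges of $G$.

A *witness* for $A\in\mathcal S(G)$ is a symmetric matrix $X=(x_{ij})$ that vanishes on the diagonal and on the edges of $G$ and satisfies $AX=0$. The matrix $A$ has the *Strong Arnold Property* (SAP) if its only witness is $0$.

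The parameters $M(G)$, $M_+(G)$ and $M_\mu(G)$ are the maximum nullities over, respectively:

- all matrices in $\mathcal S(G)$;
- the positive semidefinite ones;
- those with nonpositive off-diagonal entries and exactly one negative eigenvalue.

Requiring the SAP as well gives the Colin de Verdière type parameters $\xi(G)$, $\nu(G)$ and $\mu(G)$.

**Lin's game [7].** Each non-edge of $G$ is blue or white. Edges and pairs $ii$ are never white. There are two moves.

- *Triple $(k:i\to j)$.* If $ik$ is not white, and $j$ is the only $u\in N(i)$ for which $uk$ is white, colour $jk$ blue.
- *Odd cycle at $i$.* If a component of the graph of white pairs inside $N(i)$ is an odd cycle $C$, colour the edges of $C$ blue.

Lin describes a triple as a zero forcing step in the "local game" at $k$, whose white vertices are the $u$ with $uk$ white. This is the same rule.

The game is *won* when every non-edge is blue. The condition $Z_{\rm SAP}(G)=0$ means that the game can be won starting with every non-edge white. Lin's main theorem is the following.

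**Theorem 1** ([7, Theorem 2.6]). *If $Z_{\rm SAP}(G)=0$, then every $A\in\mathcal S(G)$ has the SAP. Hence $\xi(G)=M(G)$, $\nu(G)=M_+(G)$ and $\mu(G)=M_\mu(G)$.*

Call a vertex set $B$ *winning* if the game can be won when the initially blue pairs are the non-edges meeting $B$. Let $\zeta(G)$ be the least size of a winning set. Lin's $Z_{\rm vc}(G)$ is defined in the same way, except that $(k:i\to j)$ is forbidden when $i\in B$ and $ik$ is a non-edge. Thus $\zeta\le Z_{\rm vc}$, and the next theorem contains his inequality $M-Z_{\rm vc}\le\xi$ [7, Theorem 3.2].

**Theorem 2.** *Let $B$ be winning, let $D$ be the diagonal $0/1$ matrix with ones at $B$, and let $A\in\mathcal S(G)$. Then $A+tD$ has the SAP for all but at most $|B|$ real numbers $t$. Consequently, for every graph,*
$$\xi\ge M-\zeta,\qquad \nu\ge M_+-\zeta,\qquad \mu\ge M_\mu-\zeta .$$

Lin's application concerns $\lfloor Z\rfloor$, the minor monotone floor of the zero forcing number, which is described in Section 4.

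**Theorem 3** ([7, Theorem 4.3]). *If $G$ has at most seven vertices, then $\xi(G)=\lfloor Z\rfloor(G)$.*

### Earlier proofs and what is new

The only earlier proofs of Lin's theorems that I know are those in [7].

**Theorem 1.** Lin encodes $AX=0$ in an auxiliary matrix with $|V(G)|^2$ rows. He applies a zero forcing proposition to its blocks and a determinant lemma to its cyclic submatrices. For the related strong spectral property, Lin, Oblak and Šmigoc [8, Lemmas 3.3 and 3.8] work directly with entries, but they still use the determinant. We keep Lin's invariant that blue entries vanish, and we work with entries as in [8]. A rescaling reduces the odd cycle rule to an alternation of signs, so no auxiliary matrix, determinant or cited result is needed.

**Theorem 2.** Lin selects rows of the auxiliary matrix according to the history of the game and proves that a submatrix is block triangular. He then enlarges this submatrix, locates the diagonal entries of $A$ in it, and takes $t$ large. We replace this whole argument by one orthogonality relation. The removal of the restriction, the bound on the number of exceptional $t$, and the inequality for $\mu$ are not in [7].

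**Theorem 3.** Lin runs a program over all connected graphs on at most seven vertices. He also uses the computer-assisted determination of their maximum nullities [4]. We use neither computation.

Sections 2 and 3 use only elementary linear algebra and do not depend on Section 4.

## 2. Proof of Theorem 1

**Lemma 4.** *If a witness $X$ for $A\in\mathcal S(G)$ vanishes on the blue pairs before a move, then it does so after the move.*

*Proof.* Before the move, $X$ is supported on the white pairs. So whenever $ik$ is not white,
$$0=(AX)_{ik}=\sum_{u\in N(i),\ uk\text{ white}}a_{iu}x_{uk}. \tag{1}$$

For a triple, (1) reads $a_{ij}x_{jk}=0$, so $x_{jk}=0$.

For an odd cycle $C$ at $i$, give each edge $uv$ of $C$ the weight $a_{iu}x_{uv}a_{iv}$. For $k$ on $C$, equation (1) multiplied by $a_{ik}$ says that the two weights at $k$ are negatives of each other. Going once around the odd cycle shows that each weight equals its own negative. Since $a_{iu}a_{iv}\neq0$, we get $x_{uv}=0$ on every edge of $C$. ∎

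If $Z_{\rm SAP}(G)=0$, the game starts with no blue pairs and ends with all non-edges blue. By Lemma 4, every witness is zero. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use the classical argument that eigenvectors of a symmetric pencil are orthogonal.

Call $t$ *exceptional* if some $v\in\ker(A+tD)$ has $Dv\ne0$. Suppose that $(A+tD)v=0$ and $(A+sD)w=0$ with $s\neq t$. Then
$$0=w^{\top}(A+tD)v-v^{\top}(A+sD)w=(t-s)\,(Dw)^{\top}(Dv).$$
So distinct exceptional values give pairwise orthogonal nonzero vectors supported on $B$. There are therefore at most $|B|$ exceptional values.

Let $t$ be any other value, and let $X$ be a witness for $A+tD$. The columns of $X$ lie in $\ker(A+tD)$, so $DX=0$, and hence also $AX=0$. Thus $X$ is a witness for $A$ that vanishes on every pair meeting $B$. Since $B$ is winning, Lemma 4 gives $X=0$.

For the inequalities, take a small non-exceptional $t>0$. Adding $tD$ lowers the nullity by at most $\operatorname{rank}D=|B|$. It preserves the off-diagonal entries. It also preserves the number of negative eigenvalues, because no eigenvalue decreases and the negative ones stay negative. So it preserves each of the three classes of matrices. ∎

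**Remark (Lin's variants).** The games for $Z^{\ell}_{\rm SAP}$ and $Z^{+}_{\rm SAP}$ each allow one further move, and Lemma 4 extends to both.

- The $\ell$-move colours a white pair $jk$ when $j$ is not isolated and no $u\in N(j)$ has $uk$ white. It is used for matrices with $a_{jj}\neq0$ at every non-isolated vertex $j$. Here $0=(AX)_{jk}=a_{jj}x_{jk}$.
- The $+$-move colours $jk$ when $ik$ is not white and $j$ is the only neighbour of $i$ in some component $W$ of $G[\{u:uk\text{ white}\}]$. It is used for positive semidefinite $A$. Let $v$ be column $k$ of $X$, and let $v_W$ agree with $v$ on $W$ and vanish elsewhere. Then $v_W^{\top}Av_W=v_W^{\top}Av=0$, so $Av_W=0$. Entry $i$ of this equation is $a_{ij}x_{jk}=0$.

Our proofs apply Lemma 4 only to $A$ itself, so they hold for each variant on its class of matrices. An $\ell$-move is a $+$-move with $W=\{j\}$, so we recover [7, Theorems 2.15 and 3.6]. We also get $\nu\ge M_+-|B|$ whenever $B$ wins the $+$-game. Lin notes that his proof does not cover that game [7, Remark 3.7].

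## 4. Proof of Theorem 3

The number $\lfloor Z\rfloor(G)$ is the least number of initially blue *vertices* from which all vertices can be coloured blue by the following rule. A blue vertex that has not yet forced may force its unique white neighbour to become blue. If it has no white neighbour, it may instead force any one white vertex.

We use three general facts.

- The parameter $\xi$ is minor monotone, and its value on a disjoint union is the maximum over the components [2].
- The parameter $\lfloor Z\rfloor$ is minor monotone, and $\xi\le\lfloor Z\rfloor$ [1].
- A graph with no $K_5$ or $K_{3,3}$ minor is planar [10]. A graph with no $K_4$ or $K_{2,3}$ minor is outerplanar [3].

By adding isolated vertices, we may assume that $G$ has exactly seven vertices. Write $H=\overline G$. Since $1\le\xi(G)\le\lfloor Z\rfloor(G)\le6$, it suffices to prove
$$\xi(G)\le k\ \Longrightarrow\ \lfloor Z\rfloor(G)\le k\qquad(1\le k\le5).$$
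We use excluded minors, as in the related work [5, 9].

### 4.1 Lower bounds for $\xi$

The all-ones matrix gives $\xi(K_n)\ge n-1$. We need three more constructions.

**(A)** *Let $F$ have $n$ vertices. Suppose that $\overline F$ is disconnected and consists of stars (possibly single vertices) and at most two triangles. Then $\xi(F)\ge n-2$.*

Assign a pair $(p_u,q_u)$ to each vertex $u$. Use $(1,s)$ for the centre of the $s$-th star and $(1,-s)$ for its leaves, where $s=1,2,\dots$. Use $(1,0)$ on the first triangle and $(0,1)$ on the second. The matrix $(p_uq_v+q_up_v)$ lies in $\mathcal S(F)$ and has rank at most 2.

Given a component of $\overline F$, choose $i$ outside it. Triples with $k$ a leaf colour a star, and the odd cycle move colours a triangle. So Theorem 1 gives the SAP.

In particular, $\xi(K_{r,3})\ge r+1$ for $r=1,2,3$, and the octahedron has $\xi\ge4$.

**(B)** The *net* $H_0$ is a triangle $abc$ with pendant edges $aa',bb',cc'$. Its complement is the *sun*. Obtain $H_1$ from $H_0$ by adding a vertex $d$ adjacent to $a',b',c'$. Obtain $H_2$ by instead making $d$ adjacent to $a,a'$. *The sun has $\xi\ge3$, and $\overline{H_1}$ and $\overline{H_2}$ have $\xi\ge4$.*

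We represent the complement by vectors, in the spirit of [6]. Assign to $a,b,c,a',b',c'$ the vectors
$$(1,0,0),\ (0,1,0),\ (0,0,1),\ (0,1,-1),\ (1,0,-1),\ (1,-1,0).$$
Assign to $d$ the vector $(1,1,1)$ for $H_1$, or $(0,1,1)$ for $H_2$. The orthogonal pairs are exactly the edges of $H_r$, so the Gram matrix lies in $\mathcal S(\overline{H_r})$. It has rank 3.

Each column of a witness is a linear dependence among these pairwise non-parallel vectors. So a nonzero column has at least three nonzero entries. The support of a nonzero witness would thus be a subgraph of $H_r$ of minimum degree at least 3, and there is no such subgraph.

**(C)** *Let $Y$ consist of the triangles $13y$ and $23x$ and the edges $z1,z2,zw$. Then $\xi(Y)\ge3$.* This bound and the bound for the sun are known [5].

Let $A$ be the sum of the all-ones matrices on the two triangles and the adjacency matrix of the star at $z$. Then $A\in\mathcal S(Y)$, and $A$ has rank at most $1+1+2=4$. Rows $x,y,z,w$ show that a kernel vector vanishing at $1,2,3$ is zero.

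For a witness $X$, the odd cycle at $z$ gives $x_{12}=0$. So $X$ vanishes on $\{1,2,3\}^2$, and its columns $1,2,3$ are zero. By symmetry, every column vanishes at $1,2,3$. Hence $X=0$.

### 4.2 Upper bounds for $\lfloor Z\rfloor$

Subgraphs below need not be induced. A *flagged square* is a 4-cycle in which two consecutive vertices each have a neighbour off the cycle. These two neighbours may coincide.

**(D)** *If $H$ contains an edge, a four-vertex path, or a flagged square, then $\lfloor Z\rfloor(G)$ is at most $5$, $4$, or $3$, respectively.*

Put $m=1,2,3$ in the three cases, and use the following labels:

- the edge is $u_1v_1$;
- the path is $v_1u_1v_2u_2$;
- the square is $u_1v_2u_2v_3$, with outgoing edges $u_1v_1$ and $v_3u_3$.

Choose an unlabelled vertex $v_0$. In each case, $u_iv_j\in E(H)$ for $1\le i\le j\le m$, and $u_i\ne v_{i-1}$. Start with only $v_0,\dots,v_m$ white. For $i=1,\dots,m$ in turn, $u_i$ is blue and its only possible white neighbour in $G$ is $v_{i-1}$, so it can force $v_{i-1}$. Finally $v_0$ forces $v_m$. Hence $\lfloor Z\rfloor(G)\le 6-m$.

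### 4.3 The cases $k=1,4,5$

If $\xi(G)\le1$, then $G$ has no $K_3$ or $K_{1,3}$ minor. So it is a disjoint union of paths, and $\lfloor Z\rfloor(G)=1$.

If $\xi(G)\le5$, then $G\ne K_7$. So $H$ has an edge, and (D) applies.

Suppose $\xi(G)\le4$. If $H$ has no four-vertex path, then its components are stars and triangles. In that case either (A) applies, or $H=K_{1,6}$ and $G\supseteq K_6$. Both give $\xi(G)\ge5$. So $H$ has a four-vertex path, and (D) applies.

### 4.4 The case $k=3$

Suppose that $\xi(G)\le3$ and that $H$ has no flagged square. By (D), it suffices to reach a contradiction.

Write $+$ for disjoint union. The *spider* is the tree formed by three paths $daa'$, $dbb'$, $dcc'$. We first show that *$H$ contains a net, $C_5+K_2$, or the spider.*

The graph $G$ has no $K_5$ or $K_{3,3}$ minor, so it is a spanning subgraph of a plane triangulation $\Delta$. The complement $\overline\Delta\subseteq H$ has $21-15=6$ edges.

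Suppose that $\Delta$ has a vertex $v$ of degree 3. Then $v$ lies in a face of one of the two six-vertex triangulations: the octahedron, or the join of an edge $pq$ with a path $1234$. For the octahedron, $\overline\Delta$ is the spider. For the join, the face is $pq1$, $p12$ or $p23$, up to symmetry. Then $\overline\Delta$ is the path $3142$ together with edges from $v$ to $\{2,3,4\}$, $\{q,3,4\}$ or $\{q,1,4\}$. The first two choices give the flagged square $v314$, and the third gives a net.

Otherwise $\overline\Delta$ has maximum degree at most 2, so it is one of
$$P_7,\quad C_3+P_4,\quad C_4+P_3,\quad 2C_3+K_1,\quad C_6+K_1,\quad C_5+K_2 .$$
In the first four cases $\Delta$ contains $K_{3,3}$. In the fifth, $\Delta$ is a cone over the triangular prism and has a $K_5$ minor. Only $C_5+K_2$ remains.

We now exclude the three subgraphs in turn. Each statement about edges also applies to its symmetric images.

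*Case 1: $H$ contains a net.* Let $d$ be the seventh vertex. An edge $a'b'$ gives the flagged square $aa'b'b$, and an edge $a'b$ gives $aa'bc$. So the net is induced. The edges $da,db$ together give the flagged square $dacb$, and $da,db'$ give $dabb'$. Hence, up to symmetry, the neighbours of $d$ lie in $\{a',b',c'\}$ or in $\{a,a'\}$. So $H\subseteq H_1$ or $H\subseteq H_2$, and (B) gives $\xi(G)\ge4$.

*Case 2: $H$ has no net, but contains a cycle $12345$ and a disjoint edge $ef$.* A chord $13$ gives the flagged square $1345$. The edges $e1,e2$ give a net. The edges $e1,e3$ give the flagged square $e123$, and $e1,f2$ give $e12f$. So, up to symmetry, the remaining edges of $H$ lie in $\{e1,f1\}$ or in $\{e1,f3\}$. In the first case, contracting $13$ in $G$ gives a graph containing the octahedron. In the second, $H$ is a subgraph of a copy of $H_1-bc$, with $a=1$ and $d=3$. Either way, $\xi(G)\ge4$.

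*Case 3: $H$ contains the spider, but no net and no $C_5+K_2$.* An edge $ab$ gives a net, an edge $a'b'$ gives $C_5+K_2$, and an edge $ab'$ gives the flagged square $dab'b$. So $G-d$ is the octahedron, and again $\xi(G)\ge4$.

### 4.5 The case $k=2$

Suppose that $\xi(G)\le2$ but $\lfloor Z\rfloor(G)\ge3$. Then $G$ has no $K_4$ or $K_{2,3}$ minor, so it is a spanning subgraph of a triangulated heptagon.

Call a triangulated heptagon a *strip* if no triangle consists of three chords. Its triangles then form a chain, and it has $\lfloor Z\rfloor\le2$. To see this, start with the two ends of a boundary edge of the first triangle. At each step, the vertex that lies in no later triangle forces the remaining white vertex of the current triangle. In the last triangle either of its two blue vertices can force.

So $G$ lies in no strip. The sides of a triangle of chords must cut off $1$, $1$ and $2$ vertices. Hence $G\subseteq T$, where $T=T(1,2,3,x,y,z,w)$ has the triangles
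$$123,\quad x23,\quad y13,\quad z12,\quad wz1 .$$
Note that $T-w$ is the sun, and that deleting the edges $12$ and $w1$ from $T$ gives $Y$.

Each of the following deletions leaves a subgraph of a strip.

| Edges deleted from $T$ | Triangles of the strip |
|---|---|
| $13$ | $wz1,\ z12,\ 12y,\ 2y3,\ 23x$ |
| $23$ | $wz1,\ z12,\ 12x,\ 1x3,\ 13y$ |
| $x2$ | $wz1,\ z12,\ 123,\ 13y,\ 3yx$ |
| $y1$ | $wz1,\ z12,\ 123,\ 23x,\ 3xy$ |
| $y3$ | $yw1,\ w1z,\ 1z2,\ 123,\ 23x$ |
| $z2$ | $wz1,\ z1y,\ 1y3,\ 132,\ 32x$ |
| $z1$ and $zw$ | $w1y,\ 1y3,\ 132,\ 32x,\ 2xz$ |
| $z1$ and $w1$ | $y13,\ 132,\ 32x,\ 2xz,\ xzw$ |

The first six rows give the following statement.

$(*)$ *In every labelled copy of $T$ containing $G$, the edges in positions $13,23,x2,y1,y3,z2$ belong to $G$.*

If $x3\notin E(G)$, then $G$ also lies in $T-x3+xz=T(1,2,z,x,w,3,y)$. Applying $(*)$ to this copy gives $z1,w1,zw\in E(G)$. So $G$ contains the triangles $13y$ and $1zw$ and the edges $23,2z,2x$. These form a copy of $Y$, contradicting (C). Hence $x3\in E(G)$.

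If $12\notin E(G)$, then $G$ also lies in $T-12+3z=T(3,z,1,w,y,2,x)$. Applying $(*)$ to this copy gives $z1,zw\in E(G)$, so $G\supseteq Y$ again. Hence $12\in E(G)$.

By the last two rows, $G$ contains either $z1$ or both $zw$ and $w1$. So $G$ has the sun as a minor, contradicting (B). This completes the proof of Theorem 3. ∎
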